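\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Link}{link}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of central stability\\ for congruence subgroups}
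\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Putman proved that, under Bass's stable range condition, the homology groups of
congruence subgroups of $\GL_n(R)$ are centrally stable. We give a short
self-contained proof. It uses neither Charney's theorem on split partial bases
nor any structure theory of FI-modules or of representations of symmetric groups.
Apart from textbook homological algebra, the one result it quotes is the nerve
lemma. It allows arbitrary coefficients and gives a linear stable range.
\end{abstract}

\section{Introduction}

\paragraph{Congruence subgroups.}
Let $R$ be a ring with unit and let $q$ be a $2$-sided ideal. Write $\GL_n(R,q)$
for the group of matrices in $\GL_n(R)$ that are congruent to the identity modulo
$q$. For commutative $R$, define $\SL_n(R,q)$ similarly. These groups need not
satisfy homological stability: Lee and Szczarba \cite{LS} showed that
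$\HH_1(\SL_n(\Z,\ell\Z))\cong(\Z/\ell)^{n^2-1}$ for $n\geq3$. However, permutation
matrices act on their homology, and Putman \cite{Putman} found a rule that
eventually builds each of the resulting $S_n$-representations from the previous two.

\paragraph{Central stability.}
Consider a sequence $V_1\to V_2\to\cdots$ in which $V_n$ is a $\Z[S_n]$-module and
$V_n\to V_{n+1}$ is $S_n$-equivariant. It is {\em centrally stable starting at $N$}
if the following holds for all $n\geq N$. The map $\Ind_{S_n}^{S_{n+1}}V_n\to V_{n+1}$
is onto, and its kernel is the submodule generated by the elements
$v-(n,n+1)\cdot v$ with $v$ in the image of $V_{n-1}$.

\paragraph{Main theorem.}
A vector over $R$ is {\em unimodular} if its entries generate $R$ as a left ideal.
For $d\geq0$, Bass's condition $\SR_{d+2}$ on $(R,q)$ is the following. If
$n\geq d+2$ and $(a_1,\ldots,a_n)$ is unimodular and congruent to $(1,0,\ldots,0)$
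modulo $q$, then $(a_1+b_1a_n,\ldots,a_{n-1}+b_{n-1}a_n)$ is unimodular for some
$b_i\in q$.

\begin{maintheorem}
\label{main}
Assume that $(R,q)$ satisfies $\SR_{d+2}$. For every abelian group $\Lambda$ and
every $k\geq1$, the sequence
\[\HH_k(\GL_1(R,q);\Lambda)\longrightarrow\HH_k(\GL_2(R,q);\Lambda)\longrightarrow\cdots\]
is centrally stable starting at $4k+d+3$. For $k=1$, it is centrally stable
starting at $d+4$. If $R$ is commutative, then the same holds for $\SL_n(R,q)$.
\end{maintheorem}

\begin{remark}
In \cite[Theorems B and C]{Putman}, stability starts at $N=(d+8)2^{k-1}-4$, and
$\Lambda$ is a field whose characteristic is $0$ or exceeds $N$. We have $N=d+4$
for $k=1$ and $N\geq4k+d+3$ for $k\geq2$, so Theorem \ref{main} contains both results.
\end{remark}

\paragraph{Earlier proofs.}
Putman's proof has two substantial ingredients. One is Charney's theorem
\cite{Charney} that a complex of split partial bases is highly acyclic, which
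builds on work of van der Kallen \cite{vdK}. The other is a regularity theorem,
proved with Specht modules. The theory of FI-modules later removed the condition
on the characteristic \cite{CEFN,CE} and gave a quadratic range \cite{CMNR}.

The shortest earlier proof we know is that of Gan and Li \cite{GanLi}, in which
stability starts at $4k+2d+6$. It needs Charney's theorem, its translation into
FI-hyperhomology by Church, Miller, Nagpal, and Reinhold \cite{CMNR}, and the
regularity theorem of Church and Ellenberg \cite{CE}. Bahran's refinement
\cite{Bahran} of this argument gives $4k+2d+1$, which is smaller than $4k+d+3$ for
$d\leq1$ and larger for $d\geq3$. Gu\`es has also extended Gan and Li's algebraic
theorem; we know that work only through its statement in \cite[Theorem 2.7]{Anderson}.

\paragraph{Rows and columns.}
We replace both ingredients. Enlarging a matrix by one index adds a row and a
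column, and the main idea is to add them separately. In homological degree $k$,
at most $k$ new rows can matter at once, because the complex that governs rows is
a join. For large matrices, at most $k$ new columns can matter at once. The complex
that governs columns involves no splittings, and it can be reduced to a cone by
deleting vertices. By the pigeonhole principle, at most $2k$ new indices can matter
at once. Central stability then follows by induction from one long exact sequence.

\paragraph{Borrowed ideas.}
The groups $V_k^M(\emptyset)$ below are the FI-hyperhomology groups of \cite{CMNR},
and for $S=\emptyset$ Assumption \ref{a:vanish} is the bound of
\cite[Proposition 5.4]{CMNR}. Djament \cite{Djament} proved that $\HH_k$ of congruence
subgroups is weakly polynomial of degree at most $2k$ over any ring. Groups of
matrices with extra rows are familiar from work on excision in K-theory \cite{SW}.
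Induction on the ``derivative'' of an FI-module, and the symmetry used in Claim
\ref{c:zero}, appear in proofs of the regularity theorem by Church--Ellenberg, Li,
and Church; see \cite{CE,Church}. For coset complexes, see \cite{AH}. Lemma
\ref{l:bass} is essentially due to Bass \cite[Chapter V]{Bass}. Proposition
\ref{p:frames} is a variant of van der Kallen's connectivity theorem \cite{vdK}.
Its proof follows his idea of sorting vectors by one coordinate, and it allows
repeated vertices, as do the complete join complexes of \cite{HW}.

\paragraph{Outline.}
In \S\ref{s:criterion} we state a criterion for central stability, and in
\S\ref{s:congruence} we check it for congruence subgroups. The criterion is proved
in \S\ref{s:proof}. Two facts about frames used in \S\ref{s:congruence} are proved
in \S\ref{s:frames}.

\section{Description of the stability criterion}
\label{s:criterion}

An {\em index} is a positive integer. All sets of indices are finite, and we write
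$T+i$ and $T-i$ for $T\cup\{i\}$ and $T\setminus\{i\}$. For a group $G$, let $BG$ be
the bar construction, whose $p$-simplices are the $p$-tuples of elements of $G$.

Our input is a group $\Gamma$ with a subgroup $\Gamma_T$ for each set of indices $T$.

\begin{assumption}
\label{a:sym}
We have $\Gamma_S\cap\Gamma_T=\Gamma_{S\cap T}$. The finitely supported permutations
$\sigma$ of the indices act on $\Gamma$ by automorphisms, with
$\sigma(\Gamma_T)=\Gamma_{\sigma(T)}$. If $\sigma$ fixes $T$ pointwise, then it fixes
$\Gamma_T$ pointwise.
\end{assumption}

\noindent
Fix an abelian group $\Lambda$ and some $d\geq0$. For disjoint sets of indices $M$
and $S$, define
\[V_k^M(S)=\HH_k\Bigl(B\Gamma_{M\cup S},\ \bigcup_{i\in M}B\Gamma_{(M\cup S)-i};\ \Lambda\Bigr).\]
In particular, $V_k^{\emptyset}(S)=\HH_k(\Gamma_S;\Lambda)$. The {\em support} of a
tuple is the smallest $T$ such that $\Gamma_T$ contains all its entries. The chain
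complex computing $V_k^M(S)$ is spanned by the tuples whose support contains $M$
and is contained in $M\cup S$.

\begin{assumption}
\label{a:vanish}
For all $k\geq0$, we have $V_k^M(S)=0$ whenever $|M|>2k$ and $|M|+|S|>2k+d$.
\end{assumption}

\begin{theorem}
\label{t:criterion}
Under these assumptions, for $k\geq1$ the sequence
$\{\HH_k(\Gamma_{\{1,\ldots,n\}};\Lambda)\}_{n\geq1}$ is centrally stable starting at
$4k+d+3$. For $k=1$, it is centrally stable starting at $d+4$.
\end{theorem}

\section{The criterion applied to congruence subgroups}
\label{s:congruence}

This section deduces Theorem \ref{main} from Theorem \ref{t:criterion}. Homology
has integer coefficients unless others are indicated.

\paragraph{Setup.}
Fix $(R,q)$ satisfying $\SR_{d+2}$. Let $R^T$ be the right $R$-module of column
vectors with basis $\{e_i\}_{i\in T}$, and let $q^T$ be the submodule of vectors with
entries in $q$. Set $\Gamma_T=\GL_T(R,q)$, or $\Gamma_T=\SL_T(R,q)$ for the last
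assertion of Theorem \ref{main}. Extending matrices by the identity makes these
subgroups of one group $\Gamma$, and Assumption \ref{a:sym} clearly holds. It remains
to verify Assumption \ref{a:vanish}.

For $J\subset T$, let $\Gamma_{T,J}$ be the subgroup of $\Gamma_T$ that fixes $e_i$
for all $i\in T\setminus J$. Listing the indices in $J$ first, it consists of the matrices
\begin{equation}
\label{e:block}
\begin{pmatrix}h&0\\ b&1\end{pmatrix}
\qquad\text{with $h\in\Gamma_J$ and $b$ any matrix over $q$.}
\end{equation}

\paragraph{Cutting up the bar complex.}
A tuple of matrices has {\em type} $2$ at the index $i$ if one of them differs from
the identity in column $i$. Failing that, it has type $1$ at $i$ if one of them
differs from the identity in row $i$. Otherwise it has type $0$ at $i$. A tuple lies
in $\Gamma_{T,J}$ exactly when its type is $0$ outside $T$ and at most $1$ outside $J$.
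Hence passing to a face never increases a type.

A {\em box} $P$ assigns a nonempty interval $P_i\subset\{0,1,2\}$ to each index, with
$P_i=\{0\}$ for all but finitely many $i$. Take the chain complex of tuples that have
type at most $\max P_i$ at every $i$, and divide by the tuples that have type less
than $\min P_i$ at some $i$. Call the result $C(P)$ and its homology $\HH_*(P)$.
Cutting one interval of $P$ into a lower and an upper part gives boxes $P'$ and $P''$
and a short exact sequence
\[0\longrightarrow C(P')\longrightarrow C(P)\longrightarrow C(P'')\longrightarrow0.\]
This has two consequences.
\begin{itemize}
\item[(a)] If $\HH_p(P')=\HH_p(P'')=0$, then $\HH_p(P)=0$.
\item[(b)] If $\HH_p(P')=\HH_p(P)=0$ for all $p<r$, then $\HH_p(P'')=0$ for all $p<r$,
and $\HH_r(P)\to\HH_r(P'')$ is onto.
\end{itemize}
For disjoint sets $A,B,S$, let $[A,B,S]$ be the box that is $\{1\}$ on $A$, is $\{2\}$
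on $B$, is $\{0,1,2\}$ on $S$, and is $\{0\}$ elsewhere. We will prove the following.

\begin{lemma}[Rows]
\label{l:rows}
We have $\HH_k([A,B,S])=0$ if $k<|A|$, and also if $k=|A|<|B|$.
\end{lemma}

\begin{lemma}[Columns]
\label{l:columns}
We have $\HH_k([A,B,S])=0$ if $k<|B|$ and $k+d+1<|B|+|S|$.
\end{lemma}

\paragraph{Verification of Assumption \ref{a:vanish}.}
Suppose that $|M|>2k$ and $|M|+|S|>2k+d$. These inequalities persist when $k$ is
lowered, so by the universal coefficient theorem we can take $\Lambda=\Z$. Then
$V_k^M(S)=\HH_k(P)$, where $P$ is $\{1,2\}$ on $M$, is $\{0,1,2\}$ on $S$, and is
$\{0\}$ elsewhere. By (a), it is enough to show that $\HH_k([A,B,S])=0$ whenever
$M=A\sqcup B$. If $|A|\geq k$, then Lemma \ref{l:rows} applies, since $|A|=k$ forces
$|B|>k$. If $|A|<k$, then Lemma \ref{l:columns} applies.

\paragraph{Coset complexes.}
Both lemmas use the same standard tool. Let $\{G_i\}$ be a finite nonempty family of
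subgroups of a group $G$. Its {\em coset complex} $Z$ has vertex set
$\bigsqcup_iG/G_i$, and a set of cosets is a simplex when they have a common element.
By convention, $\RH_{-1}$ of a complex vanishes exactly when the complex is nonempty.

\begin{lemma}
\label{l:coset}
Let $r\geq1$, and assume that $\RH_p(Z)=0$ for $p\leq r-2$. Then
$\HH_p(BG,\bigcup_iBG_i)$ vanishes for $p<r$, and for $p=r$ it is naturally isomorphic
to the coinvariants $\RH_{r-1}(Z)_G$.
\end{lemma}

\begin{proof}
The nerve lemma \cite[\S VII.4]{Brown} says that if a CW complex is covered by
subcomplexes whose nonempty finite intersections are contractible, then its homology
is naturally isomorphic to that of the nerve of the cover. For $F\subset G$, let $EF$
be the simplicial set whose set of $p$-simplices is $F^{p+1}$. It is contractible if
$F\neq\emptyset$. Let $Y\subset EG$ be the union of the $E(gG_i)$. The nerve of this
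cover of $Y$ is $Z$. So $D=C_*(EG,Y)$ is a complex of free $\Z[G]$-modules with
$\HH_p(D)\cong\RH_{p-1}(Z)$, and $D_G=C_*(BG,\bigcup_iBG_i)$. By hypothesis,
\[0\longrightarrow\ker(D_r\to D_{r-1})\longrightarrow D_r\longrightarrow\cdots
\longrightarrow D_0\longrightarrow0\]
is exact. By freeness it is split, so it stays exact on taking coinvariants. Thus
$\HH_p(D_G)=0$ for $p<r$. Since coinvariants are right exact, $\HH_r(D_G)=\HH_r(D)_G$.
\end{proof}

\paragraph{Rows.}
Here the coset complex is a join, and $\SR_{d+2}$ is not needed.

\begin{proof}[Proof of Lemma \ref{l:rows}]
Set $r=|A|$. The empty tuple has type $0$ everywhere, which settles the case $r=0$.
Assume that $r\geq1$, and let $P$ be any box that is $\{1\}$ on $A$.

Suppose first that $0\in P_i$ for all $i\notin A$. Then
$C(P)=C_*(BG,\bigcup_{i\in A}BG_i)$, where $G=\Gamma_{T,J}$ and $G_i=\Gamma_{T-i,J}$
for some $J\subset T$ with $A\subset T\setminus J$. Let $N_i\cong q^J$ be the group of
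matrices in $G$ that agree with the identity outside row $i$. By \eqref{e:block}, we
have $G=N_i\rtimes G_i$, so we can identify $G/G_i$ with $N_i$. The $N_i$ commute with
each other, and $N_i\subset G_j$ for $i\neq j$. So for any choice of $n_i\in N_i$, the
product $\prod_{i\in A}n_i$ lies in every coset $n_iG_i$. The coset complex $Z$ is
therefore the join of the $r$ sets $N_i$. Its reduced homology is
$\bigotimes_i\RH_0(N_i)$, concentrated in degree $r-1$. Lemma \ref{l:coset} gives
$\HH_p(P)=0$ for $p<r$. Moreover, $\RH_0(N_i)$ is the augmentation ideal of $\Z[N_i]$,
whose $N_i$-coinvariants are $N_i$. Hence $\HH_r(P)$ is a quotient of
$\bigotimes_iN_i=(q^J)^{\otimes r}$, naturally in $(T,J)$.

By (b) and induction on the number of $i\notin A$ with $0\notin P_i$, we get
$\HH_p(P)=0$ for $p<r$ and every box $P$ that is $\{1\}$ on $A$. This proves the first
assertion. Setting $J=B\cup S$ and applying (b) at each index of $B$, it also shows that
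\[(q^J)^{\otimes r}\longrightarrow\HH_r([A,\emptyset,J])\longrightarrow\HH_r([A,B,S])\]
is onto. The source is spanned by tensor products of $r$ vectors, each with at most
one nonzero entry. If $r<|B|$, then such a tensor lies in $(q^{J-j})^{\otimes r}$ for
some $j\in B$. Its class then comes from $\HH_r([A,\emptyset,J-j])$, so it is represented
by tuples of type $0$ at $j$. These are zero in $C([A,B,S])$.
\end{proof}

\paragraph{Columns.}
Here the coset complex is a complex of frames. A finite family of vectors $v_i\in R^T$
is a {\em frame} if there are linear maps $f_i\colon R^T\to R$ with
$f_i(v_j)=\delta_{ij}$. Thus a single vector is a frame exactly when it is unimodular.

\begin{definition}
Let $K\subset T$. A {\em system} $X$ on $(K,T)$ consists of disjoint sets $X_i$ for
$i\in K$, together with maps $\nu\colon X_i\to e_i+q^T$, which need not be injective.
Its {\em frame complex} $U(X)$ has as simplices the subsets of $\bigsqcup_iX_i$ that
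contain at most one element of each $X_i$ and that $\nu$ takes to a frame. The system
is {\em admissible} if there are an index $j\in K$ and a submodule $W$ with
$q^{T-j}\subset W\subset q^T$ such that
\[\nu(X_j)=e_j+W\qquad\text{and}\qquad
e_i\in\nu(X_i)=\nu(X_i)+W\quad\text{for all $i\in K$}.\]
\end{definition}

\noindent
The next two results are proved in \S\ref{s:frames}.

\begin{lemma}
\label{l:bass}
Let $I\subset T$ satisfy $|I|+d+1\leq|T|$, and let $(v_i)_{i\in I}$ be a frame with
$v_i\in e_i+q^T$. Then some $g\in\Gamma_T$ satisfies $ge_i=v_i$ for all $i\in I$.
\end{lemma}

\begin{proposition}
\label{p:frames}
Let $X$ be an admissible system on $(K,T)$. If $1\leq r\leq|K|$ and $r+d+1\leq|T|$,
then $\RH_p(U(X))=0$ for $p\leq r-2$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{l:columns}]
Set $r=k+1$ and $J=B\cup S$, so $r\leq|B|$ and $r+d+1\leq|J|$. By (b), it is enough to
prove that $\HH_p(P)=0$ for $p<r$ whenever $P$ is obtained from $[A,B,S]$ by replacing
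each interval $\{1\}$ with $\{0\}$ or $\{0,1\}$. For such a box,
$C(P)=C_*(BG,\bigcup_{i\in B}BG_i)$, where $G=\Gamma_{T,J}$ for some $T\supset J$ and
$G_i=\Gamma_{T,J-i}$ is the stabilizer of $e_i$. The simplices of the coset complex $Z$
are thus the sets $\{(i,ge_i)\}_{i\in I}$ with $g\in G$ and $I\subset B$.

For $i\in B$, let $X_i=\{i\}\times(e_i+q^T)$, and let $\nu$ be the projection to $R^J$.
This system on $(B,J)$ is admissible with $W=q^J$, and $Z\subset U(X)$. Every simplex
of $U(X)$ with at most $r$ vertices lies in $Z$: Lemma \ref{l:bass} supplies the block
$h$ in \eqref{e:block}, and the block $b$ can be chosen freely. So Proposition
\ref{p:frames} gives $\RH_p(Z)=0$ for $p\leq r-2$, and Lemma \ref{l:coset} finishes
the proof.
\end{proof}

\section{Proof of the stability criterion}
\label{s:proof}

\paragraph{Central stability via subsets.}
Let $V$ be a functor from the subsets of $T$, ordered by inclusion, to abelian groups.
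Define $LV(T)$ to be the quotient of $\bigoplus_{i\in T}V(T-i)$ that identifies the two
images of each element of $V(T-i-j)$, for all distinct $i,j\in T$. There is a natural
map $LV(T)\to V(T)$. For $V=V_k^M$, we call it $\eps_k^M(T)$.

Take $V=V_k^{\emptyset}$ and $T=\{1,\ldots,n+1\}$. Then $\bigoplus_iV(T-i)$ is
$\Ind_{S_n}^{S_{n+1}}V(\{1,\ldots,n\})$. By Assumption \ref{a:sym}, the transposition
$(n,n+1)$ exchanges the two images of each element of $V(\{1,\ldots,n-1\})$. So the
relations defining $LV(T)$ are exactly those in the definition of central stability.
Central stability starting at $N$ therefore means that $\eps_k^{\emptyset}(T)$ is
bijective for $|T|>N$.

\paragraph{The exact sequence.}
Let $t\notin M\cup S$. Sorting tuples by whether their support contains $t$ gives a
short exact sequence of chain complexes. This gives a long exact sequence, natural in $S$:
\[\cdots\longrightarrow V_{k+1}^{M+t}(S)\xrightarrow{\ \partial\ }V_k^M(S)
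\xrightarrow{\ \alpha\ }V_k^M(S+t)\xrightarrow{\ \beta\ }V_k^{M+t}(S)
\xrightarrow{\ \partial\ }V_{k-1}^M(S)\longrightarrow\cdots.\]
Writing $V=V_k^M$ and $V'=V_k^{M+t}$ and $T=S+t$, we obtain a commutative diagram
\begin{equation}
\label{e:diagram}
\begin{CD}
V(S) @>>> LV(T) @>{\lambda}>> LV'(S)\\
@| @VV{\eps}V @VV{\eps'}V\\
V(S) @>{\alpha}>> V(T) @>{\beta}>> V'(S)
\end{CD}
\end{equation}
with exact bottom row. Here $\lambda$ is zero on the summand $V(T-t)=V(S)$, and it is
$\beta$ on each summand $V(S-i+t)$ with $i\in S$.

\begin{proof}[Proof of Theorem \ref{t:criterion}]
In the following claims, $k\geq1$ is arbitrary and $m=|M|$.

\begin{claim}
\label{c:zero}
If $\eps_k^{M+t}(S)$ is onto, then $\partial\colon V_k^{M+t}(S)\to V_{k-1}^M(S)$ is zero.
\end{claim}

\begin{proof}[Proof of claim]
It is enough to show that $\partial$ kills the image of each $x\in V_k^{M+t}(S-i)$,
for $i\in S$. By exactness, $\partial x\in V_{k-1}^M(S-i)$ maps to zero in
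$V_{k-1}^M(S-i+t)$. The transposition $(i,t)$ fixes $\partial x$ and carries $S-i+t$
to $S$. So $\partial x$ also maps to zero in $V_{k-1}^M(S)$.
\end{proof}

\begin{claim}
\label{c:onto}
If $m\leq2k$ and $|T|>4k+d-2m$, then $\eps_k^M(T)$ is onto.
\end{claim}

\begin{proof}[Proof of claim]
Write $T=S+t$, and use downward induction on $m$. If $m=2k$, then $|S|\geq d$, so
$V'(S)=0$ by Assumption \ref{a:vanish}. Thus $\alpha$ is onto, and hence so is $\eps$.

If $m<2k$, then $S$ and the sets $S-i$ have more than $4k+d-2(m+1)$ elements. By
induction, $\eps_k^{M+t}$ is onto at all these sets. Claim \ref{c:zero} shows that
$\beta$ maps onto each $V'(S-i)$, so $\lambda$ is onto. Thus $\beta\eps=\eps'\lambda$
is onto. The image of $\eps$ also contains $\alpha(V(S))=\ker\beta$, so $\eps$ is onto.
\end{proof}

\begin{claim}
\label{c:injective}
If $m\leq2k+1$ and $|T|>4k+d-2m+3$, then $\eps_k^M(T)$ is injective.
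\end{claim}

\begin{proof}[Proof of claim]
Again use downward induction on $m$. If $m=2k+1$, then $|T|>d+1$, so each $V(T-i)$
vanishes by Assumption \ref{a:vanish}, and $LV(T)=0$.

Let $m\leq2k$ and write $T=S+t$, so $|S|>4k+d-2m+2$. In \eqref{e:diagram}, the map
$\eps'$ is injective by induction. Since $|S|>4(k+1)+d-2(m+1)$, Claim \ref{c:onto} says
that $\eps_{k+1}^{M+t}(S)$ is onto. By Claim \ref{c:zero}, the map $\alpha$ in
\eqref{e:diagram} is therefore injective. The injectivity of $\eps$ will follow by a
diagram chase once we know that the top row is exact.

The maps $\beta$ onto $V'(S-i)$ and $V'(S-i-j)$ are surjective. For $m<2k$ this follows
from Claims \ref{c:zero} and \ref{c:onto}, and for $m=2k$ the targets vanish. Now divide
$LV(T)$ by the image of $V(S)$. The relations for the pair $\{i,t\}$ turn the summand
$V(S-i+t)$ into $V(S-i+t)/\alpha(V(S-i))=V'(S-i)$. Since $V(S-i-j+t)$ maps onto
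$V'(S-i-j)$, the relations for the pairs $\{i,j\}\subset S$ become those defining
$LV'(S)$. So the quotient is $LV'(S)$, as required.
\end{proof}

Claims \ref{c:onto} and \ref{c:injective} with $M=\emptyset$ give central stability
starting at $4k+d+3$.

Finally, let $k=1$ and $|T|>d+4$, and set $Y=\bigcup_{i\in T}B\Gamma_{T-i}$. Assumption
\ref{a:vanish} gives $V_1^T(\emptyset)=V_2^T(\emptyset)=0$, so
$\HH_1(Y;\Lambda)\to\HH_1(\Gamma_T;\Lambda)$ is bijective. Since
$\Gamma_{T-i}\cap\Gamma_{T-j}=\Gamma_{T-i-j}$, applying $L$ to the functor
$S\mapsto C_p(B\Gamma_S;\Lambda)$ gives $C_p(Y;\Lambda)$. All these spaces have one
vertex, so their $\HH_1$ is the cokernel of $C_2\to C_1$. As $L$ preserves cokernels,
$\HH_1(Y;\Lambda)=LV_1^{\emptyset}(T)$. Hence $\eps_1^{\emptyset}(T)$ is bijective.
\end{proof}

\section{Complexes of frames}
\label{s:frames}

It remains to prove Lemma \ref{l:bass} and Proposition \ref{p:frames}. Both use the
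following observation.
\begin{itemize}
\item[($\ast$)] Let $v\in R^T$ be unimodular, and let $\pi\colon R^T\to R^{T-i}$ be a
linear surjection with kernel $vR$. Then $(v,y_1,\ldots,y_p)$ is a frame if and only if
$(\pi y_1,\ldots,\pi y_p)$ is a frame.
\end{itemize}
Indeed, if the first family is a frame, then the forms dual to the $y_s$ kill $v$ and
so factor through $\pi$. Conversely, pull back forms dual to the $\pi y_s$ to get forms
$f_s$, and choose $f$ with $f(v)=1$. Then $f-\sum_sf(y_s)f_s$ is $1$ on $v$ and kills
every $y_s$.

\begin{proof}[Proof of Lemma \ref{l:bass}]
We move the $v_i$ to the $e_i$ by elements of $\Gamma_T$. For commutative $R$, all the
matrices we use have determinant $1$.

First consider one unimodular vector $v\in e_i+q^T$ with entries $a_s$, where
$|T|\geq d+2$. Pick $l\in T-i$. By $\SR_{d+2}$, after adding left $q$-multiples of $a_l$
to the other entries we can assume that those entries form a unimodular vector. By
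adding left $q$-multiples of them to $a_l$, we can then give $a_l$ any value in $q$.
Arrange that $(a_i,a_l)=(1+a,a)$ with $a\in q$. In these two coordinates, apply
\[\begin{pmatrix}1-a&a\\-a&1+a\end{pmatrix},\]
whose inverse is obtained by replacing $a$ with $-a$. This makes $a_i=1$. Clearing the
other entries takes $v$ to $e_i$.

In general, induct on $|I|$, the case $I=\emptyset$ being trivial. Pick $i\in I$. By
the above, we can assume that $v_i=e_i$. By ($\ast$) and induction, after applying an
element of $\Gamma_{T-i}$ we have $v_l=e_l+e_ic_l$ with $c_l\in q$ for all $l\in I-i$.
Subtracting $c_l$ times row $l$ from row $i$ for each such $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frames}]
Let $j$ and $W$ be as in the definition of admissibility. We induct on $r$. For $r=1$,
the complex is nonempty because $e_j\in\nu(X_j)$. Assume that $r\geq2$, so $|K|\geq2$
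and $|T|\geq d+3$.

\begin{step}
\label{st:link}
The link of a vertex $x\in X_i$ is the frame complex of an admissible system on
$(K-i,T-i)$.
\end{step}

\noindent
Set $v=\nu(x)$. We will choose $g\in\Gamma_T$ such that the $i^{\text{th}}$ entry
$(gv)_i$ is $1$, and define
\[\pi\colon R^T\to R^{T-i},\qquad\pi(y)=gy-gv\cdot(gy)_i.\]
This map is onto, has kernel $vR$, and agrees modulo $q$ with the coordinate projection.
By ($\ast$), the link of $x$ is the frame complex of the sets $X_l$ for $l\in K-i$ with
the maps $\pi\nu$. Each $\pi\nu(X_l)$ lies in $e_l+q^{T-i}$ and is invariant under
translation by $\pi(W)\subset q^{T-i}$.

Suppose that $i=j$. Use Lemma \ref{l:bass} to choose $g$ with $gv=e_j$. Since $W$
contains $v-e_j$ and $q^{T-j}$, we have $W+vq=q^T$. So $\pi(W)=\pi(q^T)=q^{T-j}$. Hence
$\pi\nu(X_l)=e_l+q^{T-j}$ for all $l\in K-j$, and the new system is admissible with
respect to $q^{T-j}$ and any index in $K-j$.

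Suppose that $i\neq j$. By $\SR_{d+2}$, adding $q$-multiples of the $j^{\text{th}}$ entry
of $v$ to the others makes the projection of $v$ to $R^{T-j}$ unimodular. Since
$|T-j|\geq d+2$, Lemma \ref{l:bass} gives an element of $\Gamma_{T-j}$ taking this
projection to $e_i$. Let $g$ be the composite of these two operations. Neither changes
the $j^{\text{th}}$ entry of any vector, so
\[g^{-1}y\in y+q^{T-j}\subset y+W\qquad\text{for all $y\in R^T$}.\]
Also, $\pi(g^{-1}y)=y$ for $y\in R^{T-i}$. Taking $y\in q^{T-i-j}$ shows that
$q^{T-i-j}\subset\pi(W)$. Taking $y=e_l$ shows that $e_l\in\pi\nu(X_l)$ for $l\in K-i$.
In particular, the coset $\pi\nu(X_j)$ of $\pi(W)$ is $e_j+\pi(W)$. So the new system is
admissible with respect to $j$ and $\pi(W)$.

\begin{step}
\label{st:delete}
Let $X$ be any admissible system on $(K,T)$, and obtain $X'$ by deleting some elements
of a single $X_i$. Then $\RH_p(U(X'))\to\RH_p(U(X))$ is onto for $p\leq r-2$.
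\end{step}

\noindent
No simplex contains two deleted vertices, so
\[\HH_p(U(X),U(X'))\cong\bigoplus_x\RH_{p-1}(\Link(x)),\]
where $x$ runs over the deleted vertices. By Step \ref{st:link} and the inductive
hypothesis, this vanishes for $p-1\leq r-3$.

\begin{step}
Finitely many such deletions turn $U(X)$ into a cone.
\end{step}

\noindent
For each $i\in K$ in turn, starting with $i=j$, delete the elements $x\in X_i$ with
$\nu(x)\notin e_i+q^{T-j}$. This leaves $\nu(X_i)=e_i+q^{T-j}$, so after each deletion
the system is admissible with respect to $j$ and $q^{T-j}$. Finally, delete all of $X_j$
except for one element $x$ with $\nu(x)=e_j$. All the other remaining vectors lie in
$R^{T-j}$, so by ($\ast$) the resulting complex is a cone with apex $x$.

By Step \ref{st:delete}, the reduced homology of this cone maps onto $\RH_p(U(X))$ for
$p\leq r-2$. These groups therefore vanish.
\end{proof}

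\end{document}
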